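# Equilibrium Liquidity Provisioning When Swaps Cross Ticks

Claude

*Autonomous unpublished manuscript*

## Abstract

In a concentrated liquidity market maker (CLMM), a swap uses up price ranges one after another, so the fees earned in one range depend on the liquidity in the others. The equilibrium theory of Tang, El-Azouzi, Lee, Chan and Fanti removes this dependence by fixing the fee reward of each range. We analyze the game with swaps executed across ticks. We show that a distribution of order sizes guarantees a pure Nash equilibrium in every pool if and only if it has a nonincreasing density. In that case the equilibrium is essentially unique, for any budgets, convex costs and rebalancing schedules, and liquidity providers (LPs) can learn it from past swaps. We then let fast LPs observe and react to slow ones. In a narrow pool with well-separated time scales, all subgame perfect equilibria approach a single profile, computed one speed class at a time. With many small LPs and no impermanent loss, each class holds an equilibrium measure in the sense of potential theory. For exponential order sizes, this gives every position and return in closed form.

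## 1 Introduction

CLMMs such as Uniswap v3 [2] let each LP choose how much liquidity to place in each price range. A swap consumes the nearest range first, and the fee paid in a range is split pro rata. An LP therefore competes both for her share of a range and for her place in the queue.

**Fixed fee rewards.** Tang et al. [1] study the first kind of competition among LPs with budgets. They give each range a reward that does not depend on the liquidity in the pool, and show that the resulting game has a unique equilibrium with a waterfilling pattern. They leave open how to include LPs who act at different time scales, and how to build strategies from historical data.

**Swaps that cross ticks.** A fixed reward describes swaps that stay inside one range. Once swaps cross ticks, an LP can take volume from a rival by standing one tick ahead of her. Such undercutting often destroys pure equilibria in order books [9, 10]. It is also how a fast LP profits from her speed. This leads to our questions:

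> *When does the CLMM mechanism itself have an equilibrium? Where do LPs of different speeds place their liquidity, and what do they earn?*

Our contributions are as follows.

1. **An exact condition for equilibrium.** If order sizes have a nonincreasing density, an essentially unique pure equilibrium exists (Thm. 2). For every other size distribution, some pool with two identical LPs has none (Thm. 3).
2. **Budgets and learning.** Waterfilling survives tick crossing (Prop. 4). A rule that uses only past swaps has no regret against arbitrary rivals, and its average play approaches equilibrium if all LPs use it (Prop. 5).
3. **Time scales.** In a narrow pool with any number of well-separated speed classes, every subgame perfect equilibrium is close to one recursively defined profile (Thm. 6). We compute this profile for stable pools with many small LPs (Thm. 7).

## 2 Model

### 2.1 Liquidity and Swaps

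A pool trades a token $X$ against a dollar-pegged token $Y$. Its ticks are $0<t_0<\dots<t_M$, and range $m$ is $(t_{m-1},t_m)$. As in [1], we describe the position of LP $n\in[N]$ by her total liquidity $K_{n,m}\ge0$ in each range.

An order has a *type* $\omega$ and a *size* $V>0$, measured in its input token. The type specifies:

- the external price $p$ and a limit price $\bar p\ne p$, both in $[t_0,t_M]$;
- the non-player liquidity $\chi_m\ge 0$ in each range;
- the distribution of $V$.

The expected numbers of orders form a finite measure $\rho$ on types. Suppressing $\omega$, we write
$$k(z)=\Pr(V>z),\qquad G(z)=\int_0^z k(u)\,du .$$
The size has a nonincreasing density $f$ exactly when $k$ is convex.

An order moves the price from $p$ toward $\bar p$ until its input runs out or it reaches the limit. We parametrize the path by $y(s)=(\sqrt p+s)^2$ for a buy and $y(s)=(1/\sqrt p+s)^{-2}$ for a sell, where $s\in[0,S]$ and $y(S)=\bar p$. One unit of liquidity then absorbs $ds$ input tokens. If $m(s)$ is the range containing $y(s)$, the *depth* of LP $n$ is
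$$D_n(s)=\int_0^sK_{n,m(s')}\,ds' .$$
Define $D_0$ from $\chi$ in the same way, and let $D=D_0+\sum_{n=1}^N D_n$. The order trades at $s$ if $V>D(s)$.

### 2.2 Fee Rewards

We keep the assumption of [1] that an arbitrageur returns the pool price to $p$. Both trades pay the fee rate $\gamma>0$ on their input. Their combined dollar fee, per unit of the order's input at $s$, is
$$w(s)=\gamma\bigl(1+p/y(s)\bigr)\ \text{ for a buy},\qquad w(s)=\gamma\bigl(p+y(s)\bigr)\ \text{ for a sell}.$$
In both cases $w>0$ and $w'<0$. The expected fee reward of LP $n$ is
$$F_n=\int\rho(d\omega)\int_0^S w(s)\,k(D(s))\,dD_n(s).\tag{1}$$
When sizes shrink to zero at constant volume, each swap stays in its first range, and (1) becomes the proportional reward of [1].

### 2.3 Time Scales

Each LP has a finite set of *decisions*. A decision $d$ is a rebalancing time together with what she knows at that time about prices and order flow. The type of an order records which decision of each LP is in force, and $D_n$ is computed from the position $(K_{n,d,m})_m$ chosen at that decision.

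*Just-in-time (JIT) LPs.* A JIT LP sees the order before acting. Suppose that she can absorb at most $b$ input tokens, and that her margin per token is a constant determined by the type. If the margin is positive, placing all of $b$ in the first range is a dominant strategy.

To see this, let the others offer depth $A$ in that range. The placement trades $\min\{b,bV/(A+b)\}$. Any other placement either stops the order in the first range with a smaller share, or trades at most $\min\{b,V-A\}$, which is no more. We therefore count JIT liquidity as part of $\chi$.

## 3 Game Theoretic Analysis

### 3.1 The Swap Game

In the *swap game*, the LPs simultaneously choose plans $K_n=(K_{n,d,m})\ge0$ subject to
$$\sum_m\epsilon_{d,m}K_{n,d,m}\le B_{n,d}\quad\text{for every decision }d,$$
where $\epsilon_{d,m}>0$ is the dollar price of liquidity. The utility of LP $n$ is $U_n=F_n-C_n(K_n)$, with $C_n$ continuous and convex. The cost $C_n$ can include proportional rebalancing costs, as well as impermanent loss net of the arbitrage fees caused by external price moves.

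The game is *static* if each LP has one decision, all face the same prices $\epsilon_m$, and $C_n=\sum_m\tau_{n,m}K_{n,m}$. It is *covered* if, for all $n,d,m$, a positive mass of orders arrives under decision $d$ of LP $n$ and starts inside range $m$.

### 3.2 Existence and Uniqueness

Our starting point is that an LP earns the total fee minus everyone else's fee. For one order type, integration by parts gives
$$\int_0^S w\,k(D)\,dD_n=\underbrace{w(S)G(D(S))+\int_0^S G(D)\,|w'|\,ds}_{\text{total fee}}-\underbrace{\int_0^S w\,k(D)\,d(D-D_n)}_{\text{fees of the others}}.\tag{2}$$
The total fee is always concave in the positions. In the last term, $K_n$ enters only through the argument of $k$. This yields the following structure (proof in App. A).

**Lemma 1.** *Suppose that every order type has a nonincreasing size density. Then $U_n$ is concave in $K_n$ and convex in $K_{-n}$, and $\sum_nU_n$ is concave.*

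In the terminology of [11], the game is socially concave. Our first main result follows (proof in App. A).

**Theorem 2 (Existence and uniqueness).** *If every order type has a nonincreasing size density, the swap game has a pure Nash equilibrium. In any two pure equilibria, almost every order trades the same amount with each LP at each price. If the game is covered, the pure equilibrium is unique.*

The condition cannot be weakened (proof in App. B).

**Theorem 3 (Nonexistence).** *Take any size distribution that has no nonincreasing density. There is a covered static game without a pure Nash equilibrium in which all orders have this size distribution. The game has four ranges and two LPs with equal budgets and equal costs.*

*Remark.* Small violations of the condition have small effects. Replacing each $k$ by a convex tail within $L^1$ distance $\delta$ changes every utility by at most $\delta\,\|\rho\|\sup w$. The original game then has a pure profile from which no LP gains more than twice this amount.

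### 3.3 Properties of the Unique Equilibrium

In this subsection the game is static and the size densities are nonincreasing. The proofs are in App. C.

*Waterfilling.* Let $A_n=\sum_m\epsilon_mK_{n,m}$ be the equilibrium spending of LP $n$. The spending pattern found in [1] persists.

**Proposition 4.** *Suppose that the game is covered and that all LPs have the same costs. There is an $h\ge0$ with $A_n=\min\{h,B_n\}$ for every $n$. All LPs with $A_n<B_n$ hold the same position.*

*Learning from past swaps.* Repeat the game for $T$ days, with orders and losses drawn independently each day and with means $\rho$ and $\tau$. Let $s^*$ be the point where an order stops. Let $\theta_n$ be LP $n$'s share of the liquidity there, with $\theta_n=0$ if the order reaches its limit. Each day she gives range $m$ the score
$$g_{n,m}=\frac1{\epsilon_m}\Bigl(\sum_{\text{orders}}\int_0^{s^*}\mathbf 1\{m(s)=m\}\bigl(w(s)-\theta_nw(s^*)\bigr)ds-\text{realized loss per unit in }m\Bigr).$$
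This is the fee that an extra dollar would have earned, less what it would have taken from her own position and less its loss. Cash has score $0$.

Suppose that $|g_{n,m}|\le R$, and put $\beta=\sqrt{2\ln(M+1)/T}$. She divides her budget among cash and the ranges in proportion to $\exp\bigl(\frac\beta R\sum_{\text{past days}}g_{n,m}\bigr)$.

**Proposition 5.** *Whatever the other LPs do, her expected average utility is at least that of any fixed position, minus $\beta RB_n$. If all LPs use this rule, their best-response gains at the time-averaged profile sum to at most $2\beta R\sum_nB_n$ in expectation.*

## 4 LPs That React to Slower LPs

Plans in the swap game respond to prices and order flow. On a public blockchain, a fast LP also sees the positions of slower LPs, and they anticipate her response. We now add this feature.

### 4.1 The Sequential Game

We work in a *narrow pool*, where a dollar buys one unit of depth in either direction and $w$ is constant. This is the limit of §2 as the band of ticks shrinks. We normalize $w=1$ and identify range $m$ with the interval $[m-1,m)$.

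A position $x_n$ is then a measure of mass at most $B_n$, with constant density on each range. For a measure $\mu$, let $\mu[p,y]$ be its mass between $p$ and $y$. Let $\mu^+$ and $\mu^-$ be its masses above and below $p$.

In expectation, one buy and one sell order arrive at the random price $p$, without limit prices. Their sizes have a positive, bounded, nonincreasing density $f$. JIT LPs absorb the first $b\ge0$ units of each order. If $\mu$ is the sum of all positions, LP $n$ has utility
$$\mathbb E\int k\bigl(b+\mu[p,y]\bigr)\,x_n(dy)-\sum_m\tau_{n,m}x_{n,m}.$$

The LPs form speed classes $1,\dots,L$, of which class 1 is the fastest. Nature reveals signals $\sigma_L,\dots,\sigma_1$, each taking finitely many values and including the earlier ones, and then reveals $p$. The members of class $\ell$ move simultaneously after $\sigma_\ell$. They see all positions of the slower classes.

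Each signal $\sigma_\ell$ has a *window* $I(\sigma_\ell)$. This is an interval of ranges that surely contains $p$, with $p$ never in its two end ranges. The loss rates $\tau_{n,m}\ge0$ may depend on the LP and her signal. They vanish in the end ranges, which the external price does not enter. We also set $\sigma_0=(\sigma_1,p)$ and let $I(\sigma_0)$ be the range of $p$.

**Definition.** Let $0<\eta\le1$. The time scales are *$\eta$-separated* if
$$\Pr\bigl(\text{range }m\subseteq I(\sigma_{\ell-1})\mid\sigma_\ell\bigr)\le\eta\qquad\text{for all }m,\ \ell\ge1\text{ and }\sigma_\ell .$$
A mixed strategy profile is an *$\eta$-equilibrium* if at no history can an LP gain more than $\eta$ by deviating.

For example, separation holds when the price is a simple random walk and class $\ell$ holds its positions for $T_\ell\gg T_{\ell-1}^2$ steps. Every subgame perfect equilibrium is an $\eta$-equilibrium.

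An $\eta$-equilibrium always exists. Take a subgame perfect equilibrium on a fine finite grid of positions, and let LPs round the positions they observe. Since utilities are Lipschitz, a deviation off the grid gains little.

### 4.2 The Cascade

We define a profile from the fastest class to the slowest. Put $Z_0^\pm=b$. Given the random variables $Z^\pm_{\ell-1}$, the *class game* at a signal $\sigma=\sigma_\ell$ is the one-shot game among class $\ell$ with utilities
$$U_n^\sigma=\mathbb E\Bigl[\int k\bigl(Z_{\ell-1}^{\pm}+x[p,y]\bigr)\,x_n(dy)\Bigm|\sigma\Bigr]-\sum_m\tau_{n,m}x_{n,m}.\tag{3}$$
Here $x$ is the total position of the class, and $\pm$ is the side of $p$ on which $y$ lies. Let $(x_n^*)$ be a pure equilibrium of this game, with total $x^*$, and put
$$Z_\ell^\pm=Z_{\ell-1}^\pm+(x^*)^\pm .$$

We call the resulting profile the *cascade*. Each class ignores slower LPs and treats all faster liquidity as standing in front of its own. The equilibria exist, and the depths $(x_n^*)^\pm$ are almost surely unique (App. D).

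**Theorem 6 (Time scales decouple).** *Fix $k$, $b$, the classes and the budgets. There is a constant $C$, independent of the ticks, signals and loss rates, with the following property. If the time scales are $\eta$-separated, then in every $\eta$-equilibrium each LP $n$ of class $\ell$ satisfies*
$$\mathbb E\,\bigl|x_n^\pm-(x_n^*)^\pm\bigr|\le C\eta^{2^{-\ell}}.$$
*The expected fee reward of class $\ell$ is within $C\eta^{2^{-\ell}}$ of $\sum_\pm\mathbb E\bigl[G(Z_\ell^\pm)-G(Z_{\ell-1}^\pm)\bigr]$.*

The proof is in App. D. In the limit, a slow LP can neither deter nor steer a faster one, and the fee reward of a class does not depend on the capital of slower classes.

### 4.3 Stable Pools in Closed Form

Let $\kappa$ be a positive convex function on $[0,\infty)$ that is Lipschitz and tends to zero, and let $Q>0$. Exactly one probability measure $\varphi$ on $[0,Q]$ has a *potential*
$$\Phi_\varphi(u)=\int\kappa(|u-u'|)\,\varphi(du')$$
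that is constant on $[0,Q]$ (App. E). It is called the *equilibrium measure* of $\kappa$.

Let $Q_\ell>0$ be the total budget of class $\ell$. Starting from $k_1(z)=k(b+z)$, define
$$\varphi_\ell=\text{the equilibrium measure of }k_\ell\text{ on }[0,Q_\ell],\qquad k_{\ell+1}(z)=\int k_\ell(z+u)\,\varphi_\ell(du).$$

**Theorem 7 (Shape and returns).** *Suppose that $\tau=0$. Keep $k$, $b$ and $Q_1,\dots,Q_L$ fixed, and let $\eta$ and the largest individual budget tend to zero. Then, in the class games and uniformly in $\sigma_\ell$:*

1. *the conditional law of $(x^*)^-$, the liquidity of class $\ell$ below $p$, converges weakly to $\varphi_\ell$;*
2. *the return per dollar of every LP in class $\ell$ converges to $r_\ell=k_{\ell+1}(0)$.*

The proof is in App. E. Part 1 determines the position: the liquidity that a class holds below a given quantile of its price forecast is the same quantile of $\varphi_\ell$.

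*Exponential sizes.* Let $k(z)=e^{-z/v}$. Direct integration shows that $v\delta_0+v\delta_Q+\mathrm{Leb}_{[0,Q]}$ has constant potential $2v$. Hence
$$\varphi_\ell=\frac{v\delta_0+v\delta_{Q_\ell}+\mathrm{Leb}_{[0,Q_\ell]}}{Q_\ell+2v},\qquad r_\ell=e^{-b/v}\prod_{j\le\ell}\frac{2v}{Q_j+2v}.$$
Class $\ell$ invests in proportion to its forecast density of the price, but leaves empty a tail of probability $v/(Q_\ell+2v)$ on each side. Small orders give a proportional allocation. Large orders drive the whole class to the median, as in Hotelling's location game. The ratio of returns between adjacent classes is $r_{\ell-1}/r_\ell=1+Q_\ell/(2v)$.

## 5 Related Work

*Competition among LPs.* The closest work is [1], whose budgets, costs and arbitrage assumption we adopt. Concave pro-rata games [3] have one pool and identical players. Belokon and Berezovskiy [4] prove existence and uniqueness in a mean-field game with rebalancing, where the volume at each tick is again fixed. Bayraktar et al. [5] study a mean-field model numerically. To our knowledge, no earlier result characterizes equilibrium existence when competing LPs choose ranges and swaps cross ticks.

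*JIT liquidity and sequential moves.* Capponi et al. [6] solve a sequential game between passive and JIT LPs on a single predefined range. Llacer Trotti et al. [7] optimize one JIT LP against a given pool. Both model the JIT LP's gains from price impact, which we omit. Theorem 6 instead allows any number of classes, each choosing its own ranges.

*Order books.* Valuing a unit of depth by the chance that an order reaches it is standard in order book theory [8]. With strategic suppliers, pure equilibria there need restrictive conditions [9, 10]. A CLMM differs because the fee per token falls along the queue, which makes the total fee in (2) concave.

*Techniques.* The passage from social concavity to convergence of no-regret play is due to Even-Dar et al. [11], and the function $\Psi$ below is due to Nikaidô and Isoda [12]. Equilibrium measures of convex kernels also arise in optimal trade execution [15], and Lemma 10 is a known fact that we prove for completeness.

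## 6 Conclusion

Whether a CLMM is guaranteed a pure equilibrium depends on one property of order flow: larger orders must be no more likely than smaller ones. Under this condition the equilibrium is essentially unique and can be learned, and in narrow pools well-separated speed classes can be analyzed one at a time.

Several cases remain open. We do not treat LPs of comparable speed who react to one another's deviations, fixed gas costs, or arbitrage that only partly restores the price. Our closed form requires small LPs and no impermanent loss, and we have not tested it on data.

## A Existence and Uniqueness

Utilities are continuous for every size distribution. Indeed, range $m$ contributes $K_{n,m}\int_{\{m(s)=m\}}w\,k(D)\,ds$ to the fee from one type. If $K_{n,m}>0$, then $D$ is strictly increasing on that range. Since $k$ has countably many discontinuities, dominated convergence applies. Near $K_{n,m}=0$, the contribution is $O(K_{n,m})$.

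### A.1 Proof of Lemma 1

Each $D(s)$ is affine in the profile, $G$ is concave and $k$ is convex.

In (2), the measure $d(D-D_n)$ is nonnegative and does not depend on $K_n$. So $F_n$ is concave in $K_n$. In (1), the measure $dD_n$ does not depend on $K_{-n}$. So $F_n$ is convex in $K_{-n}$.

For each type, the players together receive the total fee minus $\int w\,k(D)\,dD_0$, which is concave. Subtracting the convex costs preserves all three properties. ∎

### A.2 Proof of Theorem 2

A game with compact convex strategy sets and continuous utilities, each concave in the player's own strategy, has a pure equilibrium [13, Thm. 1]. This gives existence.

Define
$$\Psi(K,K')=\sum_n\bigl[U_n(K'_n,K_{-n})-U_n(K)\bigr].$$
By Lemma 1, $\Psi$ is convex in its first argument. Let $K$ and $K'$ be equilibria, with midpoint $\bar K$. Then
$$0=\Psi(\bar K,\bar K)\le\tfrac12\Psi(K,\bar K)+\tfrac12\Psi(K',\bar K).$$
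Every summand on the right is nonpositive, so each is zero. Thus $\bar K_n$ is a best response to $K_{-n}$, and $U_n(\cdot,K_{-n})$ is constant on the segment $[K_n,\bar K_n]$.

By (2), this function is a sum and integral of concave terms, so almost all of them are affine on the segment. Let $\Delta_n$ be the depth of LP $n$ under $K'$ minus her depth under $K$. Since $|w'|>0$, for almost every $(\omega,s)$ the function $G$ is affine between $D(s)$ and $D(s)+\Delta_n(s)/2$.

A convex $k$ that tends to zero is strictly decreasing wherever it is positive. Hence $k(D(s))>0$ forces $\Delta_n(s)=0$. By continuity, for almost every type, all $\Delta_n$ vanish on the closure of the interval $\{s:k(D(s))>0\}$. The order almost surely trades only within that interval, so it executes identically in both equilibria.

If an order arrives under decision $d$ and starts inside range $m$, then $\Delta_n(s)=s(K'_{n,d,m}-K_{n,d,m})$ for small $s$. In a covered game we conclude that $K=K'$. ∎

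## B Proof of Theorem 3

**A concave piece of the tail.** Let $\theta$ have a smooth density supported in $(0,\delta)$, and put $\tilde k(z)=\mathbb E\,k(z+\theta)$. This function is smooth, and it converges pointwise to $k$ as $\delta\to0$. Since $k$ is not convex, $\tilde k$ is not convex for some $\delta$.

Choose $z_0,B>0$ with $\tilde k''<0$ on $[z_0,z_0+3B]$. As $\tilde k$ is nonnegative and nonincreasing, $h(z)=\tilde k(z_0+z)$ is positive, strictly decreasing and strictly concave on $[0,2B]$. Put
$$H(z)=\int_0^zh,\qquad W=H(B)-\tfrac12H(2B)>0 .$$

**A limit game.** One order passes through ranges $1,2,3,4$ in turn. A dollar buys one unit of depth, and $w=1$. Range 1 holds non-player depth $z_0+\theta$. Two LPs each have budget $B$ and pay, per dollar,
$$(c_1,c_2,c_3,c_4)=\Bigl(2,\ \frac{4W}{3B},\ \frac{2W}{3B},\ 0\Bigr).$$

Suppose that this game has a pure equilibrium. Neither LP uses range 1, since withdrawing a dollar from it saves 2 and loses at most 1. Both spend their whole budgets, since a dollar added to range 4 is free, raises total volume and does not raise the rival's volume.

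Consider positions that spend $B$ on ranges 2, 3 and 4. An LP's volume is
$$H(2B)-\int_0^Bh\bigl(u+a(u)\bigr)\,du,$$
where $a(u)$ is her depth executed before the rival's $u$-th dollar. The function $a$ is linear in her position, so her utility is convex in her position.

Suppose that a best response uses two ranges. Shifting dollars between them traces a segment on which a convex function has an interior maximum, so utility is constant on it. Strict concavity of $h$ then implies that $a$ does not change along the segment. Her volume is therefore constant while her cost changes, which is a contradiction.

So each LP uses a single range. Her utility minus $H(2B)/2$, in units of $W/3$, is:

| own range | rival in 2 | rival in 3 | rival in 4 |
|---|---|---|---|
| 2 | −4 | **−1** | −1 |
| 3 | −5 | −2 | **1** |
| 4 | **−3** | −3 | 0 |

The best responses form the cycle $4\to3\to2\to4$, so there is no pure equilibrium. By continuity and compactness, there is a $c>0$ such that at every pure profile some LP can gain at least $c$.

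**A CLMM close to the limit game.** Take ticks $t_m=1+m\eta$ and buy orders from $t_0$ to $t_4$ with total mass $1/(2\gamma)$. Let the type specify $\theta$, and hence the non-player depth $z_0+\theta$ in range 1. At price 1, liquidity costs $\epsilon_m=t_{m-1}^{-1/2}-t_m^{-1/2}$. Set $\tau_m=c_m\epsilon_m$.

A dollar in range $m$ buys depth $\sqrt{t_{m-1}t_m}=1+O(\eta)$, and $w=2\gamma(1+O(\eta))$. Add orders of mass $\eta$ that start inside each range, so that the game is covered. As functions of the dollar allocations, the utilities converge uniformly to those of the limit game as $\eta\to0$. Once the difference is below $c/2$, there is no pure equilibrium. ∎

## C Properties of the Equilibrium

### C.1 Proof of Proposition 4

Suppose that $A_i<B_i$ and $A_j\ge A_i$. By concavity, $K_i$ is a best response even without a budget constraint. The profile therefore remains an equilibrium if both budgets are replaced by $A_j$. The new game is symmetric in $i$ and $j$ and has a unique equilibrium, so $K_i=K_j$.

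Thus all LPs with unspent budget hold the same position. They spend a common amount $h$, and nobody spends more. If no LP has unspent budget, take $h=\max_nB_n$. ∎

### C.2 Proof of Proposition 5

Fix a type, and let $E_m(s)=\int_0^s\mathbf 1\{m(s')=m\}\,ds'$. Since $-f(z)$ is a subgradient of $k$ at every $z>0$, (2) shows that LP $n$'s fee has a supergradient with coordinates
$$w(S)k(D(S))E_m(S)+\int k(D)E_m|w'|\,ds+\int wf(D)E_m\,d(D-D_n).$$
Integrating $d\bigl(w\,k(D)E_m\bigr)$ over $[0,S]$ turns this into
$$\int w\,k(D)\,dE_m-\int wf(D)E_m\,dD_n .$$

This is the expected contribution of one order to $\epsilon_mg_{n,m}$. Indeed, $\Pr(s<s^*)=k(D(s))$, and on the event $V<D(S)$ the point $s^*$ has law $f(D)\,dD$ and $\theta_n=dD_n/dD$. So the conditional mean $\bar g^t_n$ of the day-$t$ score is a supergradient of $U_n$ in dollar coordinates.

For $M+1$ options with scores in $[-R,R]$, exponential weights with rate $\beta/R$ has regret at most $R\sqrt{2T\ln(M+1)}=\beta RT$ on every score sequence [14, Thm. 2.2]. Taking expectations and using concavity proves the first claim.

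By Hoeffding's lemma, applied to the martingale differences, $\mathbb E\max_m\sum_t(\bar g^t_{n,m}-g^t_{n,m})\le\beta RT$, where the maximum includes cash. Hence LP $n$'s expected regret against her best fixed position in hindsight is at most $2\beta RTB_n$.

At the average profile $\bar K$, convexity gives $\Psi(\bar K,K')\le\frac1T\sum_t\Psi(K^t,K')$. Maximizing over $K'$ and taking expectations proves the second claim. ∎

## D The Sequential Game

Let $\bar B$ be the sum of all budgets. On $[0,b+\bar B]$, the density $f$ lies between two positive constants $f_{\min}$ and $f_{\max}$. For a signed measure $\Delta$, write
$$\|\Delta\|^2=\mathbb E\bigl[(\Delta^+)^2+(\Delta^-)^2\mid\sigma\bigr].$$

### D.1 The Class Game

As in (2), the fee term of (3) equals
$$\sum_\pm\mathbb E\bigl[G(Z^\pm_{\ell-1}+x^\pm)-G(Z^\pm_{\ell-1})\bigr]-\mathbb E\int k\bigl(Z^\pm_{\ell-1}+x[p,y]\bigr)\,(x-x_n)(dy).\tag{4}$$
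So the conclusions of Lemma 1 hold. Moreover, $U_n^\sigma$ is $f_{\min}$-strongly concave in $x_n$ with respect to $\|\cdot\|$. Let $\Psi^\sigma$ be defined as in App. A.2. Inside $\Psi^\sigma$, the symbols $x$ and $x^*$ stand for whole profiles.

**Lemma 8 (Stability).** *Let $x^*$ be an equilibrium of the class game, $x$ any profile, and $\bar x$ their midpoint. Then*
$$\Psi^\sigma(x,\bar x)\ge\frac{f_{\min}}8\sum_n\|x_n-x_n^*\|^2 .$$

**Proof.** Strong concavity at a maximizer gives $\Psi^\sigma(x^*,\bar x)\le-\frac{f_{\min}}2\sum_n\|\bar x_n-x^*_n\|^2$. Convexity gives $0=\Psi^\sigma(\bar x,\bar x)\le\frac12\Psi^\sigma(x,\bar x)+\frac12\Psi^\sigma(x^*,\bar x)$. Combine the two. ∎

Now let $\nu$ be the total position of the slower classes. Let $\tilde U_n$ be (3) with $(\nu+x)[p,y]$ in place of $x[p,y]$. Write $I=I(\sigma)$. We say that a point lies *beyond* $y$ if $y$ is between it and $p$. Define
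$$J(x_n)=\int_{y\notin I}x_n(\text{beyond }y)\,\nu(dy).$$
Since $p\in I$, this quantity does not depend on $p$. It is linear in $x_n$ and vanishes for positions supported in $I$. By Fubini's theorem and the Lipschitz bound on $k$,
$$\int\nu[p,y]\,x_n(dy)\le B_n\nu(I)+J(x_n),\qquad|\tilde U_n-U_n^\sigma|\le f_{\max}\bigl(B_n\nu(I)+J(x_n)\bigr).\tag{5}$$

**Lemma 9 (Moving into the window).** *Suppose that LP $n$ moves all her liquidity outside $I$ to the nearer end range of $I$. Then $\tilde U_n$ rises by at least $f_{\min}J(x_n)$.*

**Proof.** Her cost does not rise. The depth on each side of $p$ is unchanged, so the combined volume of $\nu$ and $x$ is unchanged. At every $y$, the depth $x_n[p,y]$ weakly increases. For $y\notin I$, it increases by exactly $x_n(\text{beyond }y)$. Hence her rivals in the class gain no volume, and $\nu$ loses at least $f_{\min}J(x_n)$. ∎

The class game restricted to positions in $I$ has a pure equilibrium by [13, Thm. 1]. By Lemma 9 with $\nu=0$, it is also an equilibrium of the unrestricted class game. By Lemma 8, all pure equilibria have the same depths $(x_n^*)^\pm$ almost surely. The cascade is therefore well defined, and we may take $x^*$ to be supported in $I$.

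### D.2 Proof of Theorem 6

Fix an $\eta$-equilibrium. All implied constants depend only on the data fixed in the theorem.

**Claim.** Consider any history, on or off the equilibrium path, at which class $\ell$ moves. Put $\delta=\eta+\nu(I)$. Conditionally on this history, every LP $n$ in classes $1,\dots,\ell$ satisfies
$$\mathbb E|x_n^\pm-(x_n^*)^\pm|=O(\delta^{2^{-\ell}}),\qquad\mathbb E\int\nu[p,y]\,x_n(dy)=O(\delta^{2^{-\ell}}).\tag{6}$$

We use induction on $\ell$. Put $\xi=\delta^{2^{1-\ell}}$. Since $\delta\le1+\bar B$, we have $\delta=O(\xi)$ and $\xi=O(\sqrt\xi)$.

**Step 1: the response of faster LPs.** Let class $\ell$ choose any pure profile, with total $x$. If $\ell=1$, the utility of LP $n$ is exactly $\tilde U_n$.

Otherwise, let $I'$ be the next window. Separation gives $\mathbb E(\nu+x)(I')\le\eta\bar B$. By induction and Jensen's inequality, the faster LPs satisfy (6) with error $O(\xi)$, and with $\nu+x$ in place of $\nu$. This proves the claim for them.

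Let $x^<$ be their total position. The faster depth in front of $y$, including JIT depth, is
$$b+(x^<)^\pm-x^<(\text{beyond }y).$$
By the first bound in (6), $b+(x^<)^\pm$ differs from $Z_{\ell-1}^\pm$ by $O(\xi)$ in expectation. By the second bound and Fubini's theorem,
$$\mathbb E\int x^<(\text{beyond }y)\,x_n(dy)=\mathbb E\int x_n[p,y]\,x^<(dy)=O(\xi).$$
So the continuation utility of LP $n$ in class $\ell$ is $\tilde U_n+O(\xi)$, uniformly in the profile. It follows that no such LP can raise $\mathbb E\,\tilde U_n$ by more than $O(\xi)$ by changing her mixed action.

**Step 2: little liquidity stands behind slower LPs.** Apply the deviation of Lemma 9 to each realization of $x_n$. By Step 1, $\mathbb EJ(x_n)=O(\xi)$. Together with (5), this gives the second bound in (6).

**Step 3: closeness to the class equilibrium.** Let LP $n$ replace each realization $x_n$ by $\bar x_n=(x_n+x_n^*)/2$. Then $J(\bar x_n)=J(x_n)/2$. By (5) and Step 2, replacing $\tilde U_n$ by $U_n^\sigma$ changes her expected utility by $O(\xi)$, both before and after this deviation.

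Summing over the class and using Step 1 gives $\mathbb E\,\Psi^\sigma(x,\bar x)\le O(\xi)$. By Lemma 8, $\mathbb E\sum_n\|x_n-x_n^*\|^2=O(\xi)$. The Cauchy–Schwarz inequality now gives the first bound in (6), and the claim follows.

Finally, when class $\ell$ moves, separation gives $\mathbb E\,\delta\le(1+\bar B)\eta$. Jensen's inequality and (6) yield the bound on depths.

By Steps 1 and 2 and (5), the expected fee reward of the class is the first sum in (4), up to $O(\eta^{2^{1-\ell}})$. Since $G$ is 1-Lipschitz, replacing $x^\pm$ by $(x^*)^\pm$ in that sum gives the bound on fees. ∎

## E Stable Pools

**Lemma 10.** *Let $\kappa$ and $Q$ be as in §4.3.*

1. *For every probability measure $\psi$ on $[0,Q]$, the maximum of $\Phi_\psi$ over $[0,Q]$ is attained on the support of $\psi$.*
2. *Exactly one probability measure on $[0,Q]$ has constant potential there. It is symmetric about $Q/2$.*

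**Proof.** The potential is convex on each gap of the support. Outside the convex hull of the support, it decreases with distance. This proves part 1.

By compactness, some $\varphi$ minimizes the energy $\int\Phi_\varphi\,d\varphi$. Call the minimum $r$. Mixing $\varphi$ with a small point mass shows that $\Phi_\varphi\ge r$ everywhere on $[0,Q]$. So $\Phi_\varphi=r$ on the support, and part 1 gives $\Phi_\varphi\equiv r$.

If two probability measures have constant potentials, their difference $\Delta$ has zero energy. Write $\kappa(z)=\int(t-z)_+\,\kappa''(dt)$, where $\kappa''$ is a nonzero positive measure on $(0,\infty)$. The energy of $\Delta$ is
$$\int\kappa''(dt)\int_{\mathbb R}\Delta([a,a+t])^2\,da .$$
So for some $t>0$ the distribution function of $\Delta$ is $t$-periodic almost everywhere. It vanishes on $(-\infty,0)$, and hence $\Delta=0$. Symmetry follows from uniqueness. ∎

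### E.1 Proof of Theorem 7

Each $k_\ell$ is positive, convex and Lipschitz, and tends to zero. We prove the theorem by induction on $\ell$, together with the statement
$$\mathbb E\bigl[k(Z^\pm_{\ell-1}+z)\mid\sigma_{\ell-1}\bigr]=k_\ell(z)+o(1),\quad\text{uniformly in }z\ge0\text{ and }\sigma_{\ell-1}.\tag{7}$$
For $\ell=1$ this is exact. To obtain uniformity, it suffices to argue along an arbitrary sequence of instances and signals $\sigma_\ell$. All expectations below are conditional on $\sigma_\ell$.

By (4), extra liquidity strictly raises an LP's utility, so $x^*$ has mass $Q=Q_\ell$. Put $u(y)=x^*((-\infty,y])$. Let $\psi$ be the law of $u(p)$, and let $\Phi$ be its potential for the kernel $k_\ell$.

**The return at a point.** Fix $y$, and let $I'$ be the next window. With probability at least $1-\eta$ we have $y\notin I'$. In that case $\sigma_{\ell-1}$ determines the side of $y$, and it determines $x^*[p,y]=|u(y)-u(p)|$ up to $x^*(I')$. Since $\mathbb E\,x^*(I')\le\eta Q$, (7) shows that a dollar at $y$ earns $\Phi(u(y))+o(1)$, uniformly in $y$.

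**Equal returns.** Let $\lambda$ be the largest average of $\Phi\circ u$ over a range. A deviation by one LP changes every depth by at most her budget, which is $o(1)$. So in equilibrium each LP earns $\lambda+o(1)$ per dollar. The map $u$ sends $x^*$ to Lebesgue measure on $[0,Q]$. Summing over the class therefore gives
$$\int_0^Q\Phi(a)\,da=\lambda Q+o(1).\tag{8}$$

If $p$ lies in range $m$, then $\Phi(u(p))\le\lambda+f_{\max}\,x^*(\text{range }m)$. By separation, the last term has expectation at most $f_{\max}\eta Q$. Hence
$$\int(\Phi-\lambda)_+\,d\psi\to0.\tag{9}$$

**The limit.** Take any subsequence along which $\psi\to\psi_\infty$ weakly and $\lambda\to\lambda_\infty$. The potentials then converge uniformly. By (9), $\Phi_{\psi_\infty}\le\lambda_\infty$ on the support of $\psi_\infty$. By Lemma 10, the same bound holds on all of $[0,Q]$, and (8) forces equality everywhere. Thus $\psi_\infty=\varphi_\ell$ and
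$$\lambda_\infty=\Phi_{\varphi_\ell}(0)=k_{\ell+1}(0).$$
This proves both parts of the theorem for class $\ell$.

**The next class.** We have $Z_\ell^-=Z_{\ell-1}^-+u(p)$, and $\sigma_{\ell-1}$ determines $u(p)$ up to $x^*(I')$. By (7),
$$\mathbb E\,k(Z_\ell^-+z)=\mathbb E\,k_\ell(u(p)+z)+o(1)=k_{\ell+1}(z)+o(1).$$
The error is uniform in $z$ because $k_\ell$ is bounded and Lipschitz. For $Z_\ell^+$, replace $u(p)$ by $Q-u(p)$ and use the symmetry of $\varphi_\ell$. This proves (7) for $\ell+1$. ∎
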